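\documentclass[a4paper,11pt,reqno]{amsproc}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}

\title[]{Two-Weight Codes of Non-Prime-Power Size\\ and the Goormaghtigh Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the nontrivial partial difference sets in abelian groups of non-prime-power order $v$ for which some prime $p\geq5$ divides the eigenvalue difference $\Delta$, or $v/\Delta$, exactly once. Up to duality, complements and finitely many possible exceptions, they come from nets or from two finite projective spaces of different characteristic with equally many points. In particular, a Sylow $p$-subgroup of order $p^3$ occurs only for $v=4000$. We also prove that only finitely many numbers $2^m-1$ count the points of a projective space over a field of odd order. Hence only finitely many abelian difference sets with McFarland parameters and $q>2$ are reversible.
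\end{abstract}

\maketitle

\section{Introduction}

A subset $D=-D$ of a finite abelian group $G$ with $0\notin D$ is a (regular) \emph{partial difference set}, or PDS, if its Cayley graph is strongly regular. It is \emph{nontrivial} if this graph and its complement are connected. The nontrivial characters of $G$ then take two values on $D$, whose positive difference we denote by $\Delta$. We put $v=\abs G$. The parameters of Latin square and negative Latin square type are those with $v=\Delta^2$.

Projective two-weight codes over fields correspond to PDS's in elementary abelian groups \cite{ck,delsarte}. Extending \cite{bgh}, Honold \cite{honold} established this correspondence for modular homogeneous two-weight codes over finite Frobenius rings. Over a ring the size $v$ of the code need not be a prime power, and one would like to know which codes and graphs are gained in this way.

The classical examples come from translation nets, reversible Hadamard difference sets and Paley type sets \cite{ma94,polhill}, and have $v=\Delta^2$. To our knowledge, all known examples with $v\neq\Delta^2$ derive from McFarland's $(4000,775,150)$ difference set \cite{mcfarland}. McFarland conjectured that no other non-Hadamard parameters occur for reversible abelian difference sets. Ma \cite{ma91} reduced this to two Diophantine equations. The first was solved by Le and Xiang \cite{lexiang}, and the second has finitely many solutions for each fixed prime \cite{lucastanica}. For general PDS's there are Ma's restrictions on Sylow and Hall subgroups \cite{ma94}. De Winter and Wang settled the orders $4p^2$ and $8p^3$ \cite{dw4,dw8}, and Wang \cite{wang} determined the orders for Paley type.

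McFarland's example rests on the solution $31=[5]_2=[3]_5$ of the Goormaghtigh equation
\begin{equation}\label{eq:goor}
[m]_x=[n]_y,\qquad x\neq y,\quad x,y\geq2,\quad m,n\geq3,
\end{equation}
where $[m]_x=(x^m-1)/(x-1)$. It is not known whether \eqref{eq:goor} has finitely many solutions; cf.\ \cite{grantham}. This is known if both exponents are fixed \cite{dls}, if both bases are composed of fixed primes \cite{bs}, or if the smaller exponent is fixed and $\gcd(m-1,n-1)>1$ \cite{bgk}.

Below we determine all nontrivial PDS's of non-prime-power order for which a prime $p\geq5$ divides $\Delta$ or $v/\Delta$ exactly once (Theorem~\ref{thm:class}). Nothing else is assumed about $G$. The hypothesis holds whenever $p\mid v$ and $p^4\nmid v$, and for these groups the list is completely explicit (Corollary~\ref{cor:sylow}). We then show that \eqref{eq:goor} has only finitely many solutions with $x=2$ and $y$ an odd prime power, where $y,m,n$ are all variable (Theorem~\ref{thm:goor}). This gives McFarland's conjecture, up to finitely many exceptions, under the hypothesis of Theorem~\ref{thm:class} and for all McFarland parameters (Corollary~\ref{cor:mcf}). Neither McFarland's nor Goormaghtigh's conjecture is proved in full. Our finiteness results are effective, but we have not computed the bounds.

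\section{Some properties of partial difference sets and their duals}

For a function $f$ on a finite abelian group $X$ let $\wh f(\chi)=\sum_xf(x)\chi(x)$, $\chi\in\wh X$. We write $\one_S$ for the indicator function of $S$, $\delta$ for that of the identity, and $H^\perp$ for the annihilator of a subgroup $H$. We shall use the following observation: a nonempty set $H$ for which $\wh{\one_H}$ takes only the values $0$ and $\abs H$ is a subgroup. Indeed, by Parseval's identity $\abs X/\abs H$ characters are trivial on $H$.

Let $D$ be a nontrivial PDS in $G$, with character values $-c<\Delta-c$. If $v$ is not a prime power, these are integers. Otherwise both would generate the same quadratic field, and this field would lie in the $p$-th cyclotomic field for two different primes $p$.

Assume from now on that the values are integers. Then $2\leq c\leq\Delta-1$, and by Galois conjugation $uD=D$ for all integers $u$ prime to $v$; cf.\ \cite{bm}. Put
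\[
D^*=\{\chi\neq1;\ \chi(D)=\Delta-c\},\qquad c^*=(\abs D+c)/\Delta,\qquad\Delta^*=v/\Delta .
\]
The functions $F=\one_D+c\delta$ and $F^*=\one_{D^*}+c^*\delta$ satisfy
\begin{equation}\label{eq:dual}
\wh F=\Delta F^*,\qquad\wh{F^*}=\Delta^*F .
\end{equation}
Since $F$ takes both values $0,1$ outside $0$, the rational numbers $c^*,\Delta^*$ are algebraic integers, hence integers. The set $D^*$ is Delsarte's \emph{dual} of $D$. It is again a nontrivial PDS, with character values $-c^*$ and $\Delta^*-c^*$; cf.\ \cite{ma94}. Passing to the \emph{complement} $G\setminus(D\cup\{0\})$ preserves $\Delta$ and replaces $F$, $F^*$, $c$ by $1-F+\Delta\delta$, $1-F^*+\Delta^*\delta$, $\Delta+1-c$.

The link with codes is as follows.

\begin{fact}[{\cite[Ths.~16, 17 and their proofs]{honold}}]\label{fact:codes}
Let $C$ be a modular two-weight code of length $n$ and index $r$ over a finite Frobenius ring, with nonzero homogeneous weights $w_1<w_2$, $w_1\neq n$. Suppose that $C$ has no all-zero coordinate and no nonzero word of weight $0$. Then the right unit multiples of the columns of a generator matrix form a nontrivial PDS in the column space, with $v=\abs C$ and $\Delta=(w_2-w_1)/r$.
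\end{fact}

Conversely, let $M$ be the exponent of $G$ and embed $G$ in $\Z_M^k$. By \cite[Th.~17]{honold} the elements of $D$ are the columns of a generator matrix of a modular two-weight code over $\Z_M$. It therefore suffices to discuss PDS's.

The next lemma is due to Ma; cf.\ \cite{ma94}.

\begin{lemma}\label{lma:primes}
Every prime divisor $p$ of $v$ divides both $\Delta$ and $\Delta^*$.
\end{lemma}
\begin{proof}
Let $\psi\in\wh G$ have order $p$. Then $\wh F(\chi\psi)\equiv\wh F(\chi)\pmod p$ for all $\chi$. If $p\nmid\Delta$, it follows that $F^*(\chi\psi)=F^*(\chi)$ whenever $\chi,\chi\psi\neq1$. So two vertices of the Cayley graph of $D^*$ have the same neighbours apart from each other, and $D^*$ is trivial. This shows $p\mid\Delta$, and $p\mid\Delta^*$ follows by duality.
\end{proof}

For a real function $f$ on $X\neq\{0\}$ let
\[
V(f)=\frac1{2(\abs X-1)}\sum_{x,y\neq0}\bigl(f(x)-f(y)\bigr)^2 .
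\]
There is a unique decomposition $f=f_0+\lambda_1+\lambda_2\delta$ with constants $\lambda_i$ and $f_0(0)=\sum_xf_0(x)=0$, and $V(f)=\sum_xf_0(x)^2$. The Fourier transform preserves decompositions of this form. Hence
\begin{equation}\label{eq:V}
V(\wh f)=\abs X\,V(f)\quad\text{if $\wh f$ is real.}
\end{equation}
The following lemma will be applied twice. Its first application is closely related to Ma's theorem on the intersection of a PDS with a Hall subgroup \cite{ma94}.

\begin{lemma}\label{lma:var}
Let $e,f\colon X\to\Z$ and $e',f'\colon\wh X\to\Z$ satisfy $\wh e=\lambda f'$ and $\wh f=\lambda e'$ with $\lambda>0$. Suppose that outside the identity $e,e'$ take values in $\{0,1\}$, and $f\equiv e$, $f'\equiv e'\pmod M$ for some $M\geq2$. Then $f-\sigma e$ and $f'-\sigma e'$ are constant outside the identity, where either $\sigma=1$, or $\sigma=-1$ and $M=2$.
\end{lemma}
\begin{proof}
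For $x,y\neq0$ we have $\abs{f(x)-f(y)}\geq\abs{e(x)-e(y)}$, and similarly for $f',e'$. By \eqref{eq:V},
\[
\abs XV(e)=\lambda^2V(f')\geq\lambda^2V(e')=\abs XV(f)\geq\abs XV(e).
\]
So equality holds for each pair $x,y$. Hence $f-\sigma e$ is constant outside $0$ for some $\sigma=\pm1$ with $\sigma\equiv1\pmod M$. Taking Fourier transforms gives the assertion on $f'-\sigma e'$.
\end{proof}

\section{Nets, Spreads and the Classification}

A PDS is a \emph{net} if $D\cup\{0\}$ is the union of $t\geq2$ subgroups of order $\sqrt v$ meeting pairwise in $\{0\}$. Any such union yields a PDS, with $\Delta=\sqrt v$ and $c=t$.

A \emph{dual spread} of index $T$ in an abelian group $A$ is a family of at least two subgroups of index $T>1$ whose annihilators cover $\wh A$ and meet pairwise trivially. An abelian group with a nontrivial partition is elementary abelian, and $T-1$ divides $\abs A-1$. Thus $T$ is a prime power and $\abs A=T^f$ for some $f$. The family has $[f]_T$ members, and by taking Fourier transforms one sees that each nonzero element lies in $[f-1]_T$ of them. The hyperplanes of $\F_T^f$ are an example.

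\begin{definition}\label{dfn:types}
Let $p$ be an odd prime, $d\geq3$, and $\mathcal P$ the set of subgroups of order $p$ of $B=\F_p^d$. Let $\mathcal A$ be a dual spread of index $T$ in a group $A$ of order $T^f$ prime to $p$. Omit at most one member $L_\infty$ of $\mathcal P$ and at most one member $A_\infty$ of $\mathcal A$, and let $L\mapsto A_L$ be a bijection between the remaining members. Put $S^\#=S\setminus\{0\}$ and $D_0=\bigcup_LA_L\times L^\#$. The subsets $D\subset A\times B$ of \emph{types I--IV} are given by the following table.
\[
\begin{array}{c|c|l|l}
\text{type}&\text{omitted}&\text{condition}&D\\\hline
\text{I}&\text{none}&[f]_T=[d]_p&D_0\\
\text{II}&L_\infty,A_\infty&T=2,\ [f]_T=[d]_p&D_0\cup(A\times L_\infty^\#)\cup\bigl((A\setminus A_\infty)\times\{0\}\bigr)\\
\text{III}&A_\infty&T=p+1,\ [f]_T=[d]_p+1&D_0\cup\bigl((A\setminus A_\infty)\times\{0\}\bigr)\\
\text{IV}&L_\infty&T=p-1,\ [f]_T=[d]_p-1&D_0\cup(A^\#\times\{0\})
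\end{array}
\]
\end{definition}

In each case the condition forces $f\geq3$.

All these sets fit one pattern. Let $A,B$ be abelian groups and $\cL$ a set of $t$ subgroups of order $p$ of $B$. Let $A_L$ ($L\in\cL$) be subgroups of index $T$ of $A$ whose annihilators meet pairwise trivially. Let $U\subseteq B^\#$ be disjoint from all $L\in\cL$, and let $a\in\Z$. Consider
\begin{equation}\label{eq:F}
F=\sum_{L\in\cL}\one_{A_L\times L}+\one_{A\times U}-a\one_{A\times\{0\}},\qquad\Delta=p\abs A/T,\qquad F^*=\wh F/\Delta .
\end{equation}
Let $\alpha(x)$ be the number of $L\in\cL$ with $x\in A_L$, and $\beta(\psi)$ the number with $\psi\in L^\perp$. Then $F(x,b)\in\{0,1\}$ for $b\neq0$ and $F^*(\chi,\psi)\in\{0,1\}$ for $\chi\neq1$, while
\begin{equation}\label{eq:axes}
F(x,0)=\alpha(x)-a,\qquad F^*(1,\psi)=\beta(\psi)+\frac Tp\bigl(\psi(U)-a\bigr).
\end{equation}

\begin{proposition}\label{prop:types}
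The sets of types I--IV are nontrivial PDS's with
\[
\Delta=pT^{f-1},\quad\Delta^*=Tp^{d-1},\quad c=T^{f-1}+\epsilon,\quad c^*=p^{d-1}+\epsilon^*,
\]
where $(\epsilon,\epsilon^*)=(0,0),(0,1),(0,1),(1,0)$, respectively. In particular $v\neq\Delta^2$.
\end{proposition}
\begin{proof}
In \eqref{eq:F} take $a=[f-1]_T$ for type I and $a=[f-1]_T-1$ otherwise. Take $U=L_\infty^\#$ for type II and $U=\emptyset$ otherwise. Then $F=\one_D+(t-a)\delta$. A character $\psi\neq1$ of $B$ is trivial on $[d-1]_p$ members of $\mathcal P$. So by \eqref{eq:axes} the value $F^*(1,\psi)$ is
\[
0,\qquad\one_{L_\infty^\perp}(\psi),\qquad1,\qquad1-\one_{L_\infty^\perp}(\psi)
\]
in the four cases. Hence the nontrivial character values of $D$ lie in $\{-c,\Delta-c\}$, where $c=t-a$. Putting $x=0$ and $\psi=1$ in \eqref{eq:axes} gives the stated values of $c$ and $c^*$. Since $2\leq c\leq\Delta-1$, the PDS is nontrivial.
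\end{proof}

We turn to the converse. In the next three lemmas $D$ is a nontrivial PDS in a group $G$ whose order is not a prime power, and $p\geq5$ is a prime dividing $\Delta$ exactly once. Write $G=A\times B$, where $B$ is the Sylow $p$-subgroup, and put
\[
\Delta=pE,\qquad\abs A=ET .
\]
Here $E$ and $T$ are integers prime to $p$, because $\Delta\mid v$.

\begin{lemma}\label{lma:shape}
After replacing $D$ by its complement if necessary, $F$ has the form \eqref{eq:F} with $t\geq1$ and $T\geq2$.
\end{lemma}
\begin{proof}
Let $\Phi(\chi,b)=E^{-1}\sum_{x\in A}F(x,b)\chi(x)$ for $\chi\in\wh A$, $b\in B$. By \eqref{eq:dual} and Fourier inversion,
\begin{equation}\label{eq:Phi}
\sum_b\Phi(\chi,b)\psi(b)=pF^*(\chi,\psi),\qquad\sum_\chi\Phi(\chi,b)\overline{\chi(x)}=TF(x,b).
\end{equation}
Thus $E\Phi$ and $\abs B\Phi$ take algebraic integer values, and so does $\Phi$. By the Chinese remainder theorem, $F$ is invariant under multiplication of either coordinate alone by an integer prime to $v$. Hence $\Phi$ takes values in $\Z$, and $\Phi(\chi,ub)=\Phi(\chi,b)$ for $p\nmid u$. The function $\Psi(x)=p^{-1}\sum_bF(x,b)$ has transform $EF^*(\cdot,1)$, so it is integer-valued for the same reason.

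Every orbit of these multipliers on $B^\#$ has length divisible by $p-1$. Therefore
\[
\Psi(x)\equiv F(x,0),\qquad\Phi(\chi,0)\equiv F^*(\chi,1)\pmod{p-1}.
\]
Apply Lemma~\ref{lma:var} on $A$ with $e=F(\cdot,0)$, $f=\Psi$, $e'=F^*(\cdot,1)$, $f'=\Phi(\cdot,0)$ and $M=p-1>2$. It shows that $\Phi(\chi,0)-F^*(\chi,1)$ is a constant multiple of $p-1$ for $\chi\neq1$. For such $\chi$ we have
\begin{equation}\label{eq:row}
\Phi(\chi,0)=\frac p{\abs B}\sum_\psi F^*(\chi,\psi)\in[0,p],\qquad\sum_b\Phi(\chi,b)^2=p\,\Phi(\chi,0),
\end{equation}
since $F^*(\chi,\cdot)$ takes values in $\{0,1\}$. So the constant is $0$ or $p-1$. Complementation interchanges these two cases, and we may assume that it is $0$.

Let $\chi\neq1$. If $F^*(\chi,1)=0$, then $\Phi(\chi,\cdot)=0$ by \eqref{eq:row}. If $F^*(\chi,1)=1$, then $\sum_b\Phi(\chi,b)=\sum_b\Phi(\chi,b)^2=p$. So $\Phi(\chi,\cdot)$ is the indicator function of a $p$-set containing $0$. Being invariant under the multipliers, this set is a subgroup $L_\chi$. Let $\cL$ be the set of subgroups that arise in this way.

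Now fix $b\neq0$. Put $j=\Phi(1,b)$, and let $s$ be the number of $\chi\neq1$ with $\Phi(\chi,b)=1$. From \eqref{eq:Phi} and Parseval's identity,
\[
j+s=TF(0,b),\qquad j^2+s=Tj .
\]
If $s=0$, then $F(\cdot,b)$ is constant. We let $U$ consist of those $b$ for which this constant is $1$. If $s>0$, that is, if $b$ lies in some $L\in\cL$, then $s=T-j=j(T-j)$. Hence $j=1$ and $T\geq2$. In this case $F(\cdot,b)$ is the indicator function of an $E$-set whose transform takes only the values $0,E$. This set is a subgroup $A_L$ of index $T$, and $A_L^\perp=\{1\}\cup\{\chi;\ L_\chi=L\}$. These annihilators meet pairwise trivially.

Finally, $F(\cdot,0)$ and $\sum_L\one_{A_L}$ have the same transform at all $\chi\neq1$, so they differ by a constant. This proves \eqref{eq:F}. If $t=0$, then $F(\cdot,0)$ is constant on $A\neq\{0\}$, which contradicts $c\geq2$.
\end{proof}

We keep the normalization of Lemma~\ref{lma:shape}.

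\begin{lemma}\label{lma:B}
We have $t\geq2$ and $B\cong\F_p^d$ with $d\geq2$. If $d=2$, then $U=\emptyset$ and $a=0$. If $d\geq3$, then one of the following holds, where $N=[d]_p$ and $e=t-aT$:
\begin{enumerate}[\upshape(a)]
\item $t=N$, $U=\emptyset$ and $e\in\{1,p+1\}$;
\item $t=N-1$, $U=\emptyset$ and $e=p$;
\item $t=N-1$, $U=B\setminus\bigcup\cL$ and $e=T=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:axes} and $p\nmid T$, the number $\psi(U)-a$ is an integer divisible by $p$. Hence $\beta\equiv F^*(1,\cdot)\pmod T$. The function $\omega=\sum_L\one_L$ has transform $p\beta$, and $\omega+T(\one_U-a\delta)$ has transform $pF^*(1,\cdot)$. Apply Lemma~\ref{lma:var} on $B$ with $M=T$. It shows that any two values of $\beta$ on nontrivial characters differ by at most $1$. It also shows that either $U=\emptyset$, or $T=2$ and $U=B\setminus\bigcup\cL\neq\emptyset$. For $\psi\neq1$ we obtain
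\begin{equation}\label{eq:cases}
F^*(1,\psi)=\begin{cases}
\beta(\psi)-Ta/p,\text{ where }p\mid a,&\text{if }U=\emptyset,\\
2(t-1-a)/p-\beta(\psi),\text{ where }p\mid t-1-a,&\text{if }U\neq\emptyset .
\end{cases}
\end{equation}

If $t=1$, then $p\mid a$ in both cases. Moreover $\alpha(x)=0$ for some $x\neq0$, so $a\in\{0,-1\}$. This gives $a=0$ and $c=1$, which is impossible. Thus $t\geq2$. Some character is nontrivial on two members of $\cL$, so $\beta(\psi)=t$ cannot hold for any $\psi\neq1$. Therefore $\cL$ generates $B$, and $B\cong\F_p^d$ with $d\geq2$.

Let $d=2$. On nontrivial characters $\beta$ takes the value $1$, and also the value $0$ if $U\neq\emptyset$. In the latter case \eqref{eq:cases} would force the even number $2(t-1-a)/p$ to be $1$. So $U=\emptyset$. Now $Ta/p\in\{0,1\}$ is a multiple of $T$, whence $a=0$.

Let $d\geq3$ and $u=\min(t,N-t)$. By \eqref{eq:V},
\[
p^{d-2}(p-1)\frac{t(N-t)}N=V(\beta)\leq\frac{(p-1)N}4,
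\]
so $u\leq N/(2p^{d-2})<p$. If $u\geq2$, then a set of $u$ projective points is missed by some hyperplane and met at least twice by another. Applied to $\cL$ or its complement, this contradicts the property of $\beta$ found above. Hence $t\in\{N-1,N\}$.

Put $N'=(N-1)/p$. If $t=N$, then $U=\emptyset$ and $\beta(\psi)=N'$ for all $\psi\neq1$. If $t=N-1$, then $\beta$ takes both values $N'-1$ and $N'$. Substituting in \eqref{eq:cases} gives (a), (b) and (c).
\end{proof}

\begin{lemma}\label{lma:A}
If $d=2$, then $D$ is a net. If $d\geq3$, then $D$ is of one of the types I--IV.
\end{lemma}
\begin{proof}
As $t\geq2$, we have $\abs A=mT^2$ for an integer $m$, and any two of the $A_L$ meet in $m$ elements. Thus $\sum_x\alpha(x)=tmT$ and $\sum_x\alpha(x)(\alpha(x)-1)=t(t-1)m$. The function $(\alpha-a)(\alpha-a-1)$ vanishes outside $0$. Summing it over $A$ gives, with $e=t-aT$,
\begin{equation}\label{eq:count}
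m\bigl(e(e-1)+aT(T-1)\bigr)=(t-a)(t-a-1).
\end{equation}
If $d=2$, then $a=0$ and so $m=1$. The subgroups $A_L\times L$ have order $\sqrt v$, and $D$ is a net.

Let $d\geq3$. We claim that $e\in\{1,T,T+1\}$. Since the $A_L^\perp$ meet pairwise trivially,
\begin{equation}\label{eq:pack}
t(T-1)\leq mT^2-1 .
\end{equation}
Hence
\[
(t-1)(mT^2-1)\leq Tt(mT-1)=T\sum_{x\neq0}\alpha(x)\leq T(a+1)(mT^2-1),
\]
that is, $e\leq T+1$. By Lemma~\ref{lma:B} it remains to exclude the case $e\in\{p,p+1\}$, $T>e$.

For either of these values of $e$ we have
\begin{equation}\label{eq:aT}
aT=t-e=p^2[d-2]_p,
\end{equation}
so $a\geq p^2$. By \eqref{eq:pack} and $T>p$ it follows that $m>a(1-1/T)>p^2-p$. Put $b=a(T-1)$ and $k=b+2e-1-mT$. Then \eqref{eq:count} can be written in either of the forms
\[
(m-1)e(e-1)=bk,\qquad m\bigl(e(e-1)-kT\bigr)=(e-k)(e-k-1).
\]
The first shows $k\geq1$. The right-hand side of the second is nonnegative, so $kT\leq e(e-1)$ and hence $k<e-1$. It is then positive, and
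\[
m\leq(e-k)(e-k-1)\leq(e-1)(e-2)\leq p^2-p.
\]
This contradiction proves the claim.

If $e=1$ or $e=T+1$, then \eqref{eq:count} reduces to $\abs A=t(T-1)+1$. So the $A_L$ form a dual spread, and $\alpha(x)=(t-1)/T$ for $x\neq0$. For $e=1$ we get $F(x,0)=0$, which is type I. For $e=T+1$ we get $F(x,0)=1$. Since $T\neq p$, we are then in case (b) with $T=p-1$, which is type IV.

If $e=T$, then \eqref{eq:count} reduces to $\abs A=t(T-1)+T$. The characters lying in no $A_L^\perp$, together with $1$, form a set $H$ of size $T$. At $x\neq0$ the transform of $\one_H=1+t\delta-\sum_L\one_{A_L^\perp}$ equals
\[
t-T\alpha(x)=T\bigl(1-F(x,0)\bigr)\in\{0,T\}.
\]
So $H$ is a subgroup, say $H=A_\infty^\perp$. The subgroup $A_\infty$ completes the $A_L$ to a dual spread, and for $x\neq0$ we have $F(x,0)=1$ iff $x\notin A_\infty$. Case (c) gives type II. Otherwise $T\neq p$ leaves only case (a) with $T=p+1$, which is type III.
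\end{proof}

Prop.~\ref{prop:types} and Lemmas~\ref{lma:shape}--\ref{lma:A}, applied to $D$ or to $D^*$, yield our first main result.

\begin{theorem}\label{thm:class}
Let $D$ be a nontrivial PDS in an abelian group whose order $v$ is not a prime power, and let $p\geq5$ be a prime. If $p$ divides $\Delta$ exactly once, then $D$ or its complement is a net or is of one of the types I--IV for this prime $p$. If $p$ divides $v/\Delta$ exactly once, the same holds for $D^*$. Conversely, every set of types I--IV is a nontrivial PDS for which $p$ divides $\Delta$ exactly once.
\end{theorem}

For small Sylow subgroups the conditions of Def.~\ref{dfn:types} can be solved.

\begin{fact}[{\cite{le}}]\label{fact:le}
The only solutions of $[3]_x=[n]_y$ with $x>1$, $n>3$ and $y$ a prime power are $(x,y,n)=(5,2,5)$ and $(90,2,13)$.
\end{fact}

\begin{corollary}\label{cor:sylow}
Let $D$ be a nontrivial PDS in an abelian group $G$ whose order $v$ is not a prime power. Suppose that $p\mid v$ and $p^4\nmid v$ for some prime $p\geq5$. Then one of the following holds:
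\begin{enumerate}[\upshape(i)]
\item the Sylow $p$-subgroup is $\Z_p^2$, and $D$ or its complement is a net;
\item $G\cong\Z_2^5\times\Z_5^3$, and $D$ or its complement has size $774$, $775$, $1935$ or $1984$.
\end{enumerate}
In particular, a code as in Fact~\ref{fact:codes} of size $p^3u$, where $u>1$ is prime to $p\geq5$, has size $4000$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lma:primes} the Sylow $p$-subgroup has order $p^2$ or $p^3$. In the first case $p$ divides $\Delta$ exactly once, and Lemmas~\ref{lma:B} and~\ref{lma:A} give (i). In the second case Th.~\ref{thm:class} applies to $D$ or $D^*$, with $d=3$. Types III and IV are excluded by \eqref{eq:aT}, since $T\nmid p^2$. So $[3]_p=[f]_T$, where $f>3$ because $T\neq p$. Fact~\ref{fact:le} gives $(p,T,f)=(5,2,5)$. By Prop.~\ref{prop:types}, types I and II then have sizes $\Delta c^*-c=1984$ and $2064=3999-1935$. Their duals have sizes $\Delta^*c-c^*=775$ and $774$.
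\end{proof}

\begin{remark}
Th.~\ref{thm:class} fails for $p=3$, as the Paley type sets of order $9n^4$ in \cite{polhill} show. We do not classify the PDS's in which every prime $p\geq5$ dividing $v$ divides both $\Delta$ and $\Delta^*$ at least twice.
\end{remark}

\section{The Goormaghtigh Equation with One Fixed Base}

We need two standard results of Baker's theory.

\begin{fact}[cf.~\cite{bw,st}]\label{fact:baker}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $a_1,a_2,a_3\geq3$ and $b_1,b_2,b_3$ be integers with $\abs{b_i}\leq K$, $K\geq3$. If $\Lambda=\sum b_i\log a_i\neq0$, then $\log\abs\Lambda>-C\log K\prod\log a_i$ with an effective absolute constant $C$.
\item Let $g\in\Z[z]$ have at least two distinct roots, and let $S$ be a finite set of primes. Then the integers $y$ for which $g(y)$ is composed of primes in $S$ are effectively bounded.
\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:III-IV}
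Types III and IV occur for at most finitely many triples $(p,d,f)$.
\end{proposition}
\begin{proof}
Both conditions have the form $[m]_x+1=[n]_{x+1}$ with $m,n\geq3$, or equivalently
\[
(x-1)(x+1)^n=x^{m+1}+x^2-x-1 .
\]
For fixed $x$ there are finitely many solutions, by Fact~\ref{fact:baker}(ii) applied to $z(z+x^2-x-1)$ at $z=x^{m+1}$. So let $x\geq4$. Reducing the first equation modulo $x$ gives $n\equiv2$, whence $m\geq n\geq x+2$. The form
\[
\Lambda=\log(x-1)+n\log(x+1)-(m+1)\log x
\]
satisfies $0<\Lambda<x^{1-m}$. By Fact~\ref{fact:baker}(i) and $x<m$ we get $m\leq C'(\log m)^3$ with an absolute constant $C'$. This bounds $m$, $n$ and $x$.
\end{proof}

For types I and II this argument is not available, since no congruence forces the exponents to be as large as the bases. Instead we regard the larger base $y$ as a variable and approximate an algebraic function of $y$. The construction is that of Thue and Siegel. The use of approximants of unequal degrees follows Beukers \cite{beukers}, and square roots modulo a prime power are exploited in a similar way by Luca \cite{luca}.

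Fix $\rho_0,\rho_1\in\Z[z]$ of degree at most $1$ such that $\rho_0(0)=\rho_1(0)\neq0$ and $\rho_1/\rho_0$ is not constant. Let
\[
\theta=\sqrt{\rho_1/\rho_0}=\sum_{i\geq0}\theta_iz^i\in\Q[[z]],\qquad\theta_0=1 .
\]
From now on $C$ denotes effective constants depending only on $\rho_0,\rho_1$, not always the same. Since $4^i\binom{\pm1/2}i\in\Z$, we have $(4\rho_0(0))^i\theta_i\in\Z$. Also $\abs{\theta_i}\leq C^i$.

\begin{lemma}\label{lma:pade}
Let $h\geq1$ be an integer, and let $\xi,\eta\in\Q$ satisfy $\xi\eta\rho_0(\xi)\rho_1(\xi)\neq0$. There are $P,Q\in\Z[z]$ with coefficients of absolute value at most $C^h$ such that
\[
\deg P\leq16h+3,\quad\deg Q\leq7h+3,\quad P-\theta Q\equiv0\pmod{z^{19h-3}},\quad P(\xi)\neq\eta Q(\xi).
\]
\end{lemma}
\begin{proof}
Consider polynomials $P_0,Q_0$ of degrees at most $15h$ and $6h$. The condition $P_0-\theta Q_0\equiv0\pmod{z^{20h}}$ is a system of $20h$ linear equations in $21h+2$ unknowns. After clearing denominators its coefficients are integers bounded by $C^h$. By Siegel's lemma it has a nonzero integral solution bounded by $((21h+2)C^h)^{20}$, which is again at most $C^h$. Neither $P_0$ nor $Q_0$ is zero, since both have degree less than $20h$.

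Put $\kappa=\rho_0\rho_1'-\rho_0'\rho_1\in\Z$ and
\[
W=2\rho_0\rho_1(P_0'Q_0-P_0Q_0')-\kappa P_0Q_0 .
\]
Then $W/(\rho_0\rho_1P_0Q_0)$ is the logarithmic derivative of $P_0^2\rho_0/(Q_0^2\rho_1)$. This function is not constant, because $\rho_1/\rho_0$ has a simple zero or pole. Hence $W\neq0$, and $\deg W\leq21h+1$.

Let $\Theta$ be any local analytic solution of $2\rho_0\rho_1\Theta'=\kappa\Theta$, and put $R=P_0-\Theta Q_0$. Then
\[
W=2\rho_0\rho_1(R'Q_0-RQ_0')-\kappa RQ_0 .
\]
Taking $\Theta=\theta$ shows that $W$ vanishes at $0$ to order at least $20h-1$. Next take the solution near $\xi$ with $\Theta(\xi)=\eta$, and let $s\geq0$ be the order of the corresponding $R$ at $\xi$. Then $W$ vanishes at $\xi$ to order at least $s-1$. Counting zeros gives $s\leq h+3$.

For every nonzero solution $\Theta$ we have
\[
\frac{\Theta(z+w)}{\Theta(z)}=\Bigl(1+\frac{\rho_1'w}{\rho_1(z)}\Bigr)^{1/2}\Bigl(1+\frac{\rho_0'w}{\rho_0(z)}\Bigr)^{-1/2}.
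\]
So $(4\rho_0\rho_1)^i\Theta^{(i)}/i!=J_i\Theta$, where $J_i\in\Z[z]$ is independent of $\Theta$, has degree at most $i$, and has coefficients bounded by $C^i$. Leibniz's rule gives $(4\rho_0\rho_1)^sR^{(s)}/s!=P-\Theta Q$ with
\[
P=(4\rho_0\rho_1)^s\frac{P_0^{(s)}}{s!},\qquad Q=\sum_{i=0}^sJ_i\,(4\rho_0\rho_1)^{s-i}\frac{Q_0^{(s-i)}}{(s-i)!}.
\]
These polynomials have integer coefficients bounded by $C^h$, and degrees at most $15h+s$ and $6h+s$. The choice $\Theta=\theta$ shows that $P-\theta Q$ vanishes at $0$ to order at least $20h-s$. The choice $\Theta(\xi)=\eta$ shows that $P(\xi)\neq\eta Q(\xi)$.
\end{proof}

\begin{lemma}\label{lma:approx}
There is an effective $y_0=y_0(\rho_0,\rho_1)$ such that the following holds for all integers $y\geq y_0$ and $Y\geq1$.
\begin{enumerate}[\upshape(i)]
\item If $y$ is a power of a prime $\ell\nmid2\rho_0(0)$, $n\geq320$ and $Y\leq y^{n/2}$, then
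$\rho_0(y)Y^2\not\equiv\rho_1(y)\pmod{y^n}$.
\item If $\mu\geq150$ is an integer, then $\abs{\theta(1/y)-Y/y^\mu}>y^{-2\mu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that the congruence holds. We have $\theta\in\Z_{(\ell)}[[z]]$, so $\theta(y)$ converges $\ell$-adically to a unit, and $Y^2\equiv\theta(y)^2\pmod{y^n}$. As $\ell$ is odd, $\eta\equiv\theta(y)\pmod{y^n}$ for one of $\eta=\pm Y$. Apply Lemma~\ref{lma:pade} with $h=\lfloor n/20\rfloor\geq16$ and $\xi=y$. The nonzero integer $P(y)-\eta Q(y)$ is divisible by $y^{19h-3}$. Since $Y\leq y^{10h+10}$, its absolute value is at most $C^hy^{17h+13}$. Hence $y^h\leq y^{2h-16}\leq C^h$, which is false for large $y$.

(ii) Suppose that the inequality fails. Apply Lemma~\ref{lma:pade} with $h=\lfloor\mu/10\rfloor\geq15$, $\xi=1/y$ and $\eta=Y/y^\mu$. The denominator of the nonzero rational number $P(\xi)-\eta Q(\xi)$ divides $y^{17h+12}$. The coefficient of $z^i$ in $P-\theta Q$ is bounded by $C^{h+i}$ and vanishes for $i<19h-3$. So for large $y$,
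\[
y^{-17h-12}\leq\abs{P(\xi)-\theta(\xi)Q(\xi)}+\abs{\theta(\xi)-\eta}\abs{Q(\xi)}\leq C^hy^{3-19h}.
\]
Hence $y^h\leq y^{2h-15}\leq C^h$, which is again false for large $y$.
\end{proof}

\begin{theorem}\label{thm:goor}
The equation
\[
2^m-1=\frac{y^n-1}{y-1}
\]
has only finitely many solutions with $m,n\geq3$ and $y$ an odd prime power. For any fixed $x\geq2$, the same is true of the solutions of \eqref{eq:goor} in which $y$ is an odd prime power and $x^{m-1}$ is a square. In both cases the solutions are effectively bounded.
\end{theorem}
\begin{proof}
Fix $x$ and write \eqref{eq:goor} as
\begin{equation}\label{eq:goor2}
(y-1)x^m-(x-1)y^n=y-x .
\end{equation}
For fixed $y$ the solutions are bounded, by Fact~\ref{fact:baker}(ii) applied to $z(z+y-x)$ at $z=(x-1)y^n$. For fixed $n$ apply it to $g(z)=(x-1)[n]_z+1$, which satisfies $g(y)=x^m$. This polynomial has two distinct roots. Indeed, for $n=3$ its discriminant is negative, and for $n>3$ the trinomial $(z-1)g(z)=(x-1)z^n+z-x$ has no triple root. It is therefore enough to show that $y$ and $n$ cannot both be large.

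Suppose that $x^{m-1}=Y^2$ and that $y>x$ is a power of the odd prime $\ell$. Then $\ell\nmid x$, for otherwise $x[m-1]_x=y[n-1]_y$ would imply $y\mid x$. We have $Y^2<[m]_x=[n]_y<y^n$, and \eqref{eq:goor2} gives
\[
x(1-y)Y^2\equiv x-y\pmod{y^n}.
\]
By Lemma~\ref{lma:approx}(i) with $\rho_0=x(1-z)$ and $\rho_1=x-z$, either $y<y_0$ or $n<320$.

It remains to treat $x=2$ with $m$ even. Since $y$ and $[n]_y$ are odd, $n=2\mu+1$ is odd. With $Y=2^{m/2}$ the equation becomes
\[
\Bigl(\frac Y{y^\mu}\Bigr)^2-\frac1{1-1/y}=\frac{y-2}{y-1}\,y^{-2\mu}.
\]
Thus $\abs{Y/y^\mu-(1-1/y)^{-1/2}}<y^{-2\mu}$. By Lemma~\ref{lma:approx}(ii) with $\rho_0=1-z$ and $\rho_1=1$, either $y<y_0$ or $\mu<150$.
\end{proof}

Together with Prop.~\ref{prop:III-IV} this shows that there are only finitely many PDS's of types II, III and IV, and only finitely many of type I with $T=2$.

A $(v,k,\lambda)$ difference set $S$ in an abelian group, with $1<k<v-1$, is \emph{reversible} if $S=-S$. It is a \emph{Hadamard} difference set if $v=4(k-\lambda)$. It has \emph{McFarland parameters} if $v=q^d([d]_q+1)$ and $k-\lambda=q^{2d-2}$ for a prime power $q$ and some $d\geq2$.

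If $S$ is reversible, then $D=S\setminus\{0\}$ is a nontrivial PDS with character values $\pm\sqrt{k-\lambda}$ or $-1\pm\sqrt{k-\lambda}$. These are integers, because irrational eigenvalues of a strongly regular graph have sum $-1$. Thus $\Delta=2\sqrt{k-\lambda}$ is even, and $c\in\{\Delta/2,\Delta/2+1\}$ both for $D$ and for its complement.

\begin{corollary}\label{cor:mcf}
There is an effective absolute bound on the order $v$ of an abelian group containing a reversible non-Hadamard difference set that satisfies one of the following conditions:
\begin{enumerate}[\upshape(i)]
\item it has McFarland parameters;
\item some prime $p\geq5$ divides $\sqrt{k-\lambda}$ or $v/\sqrt{k-\lambda}$ exactly once.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By Lemma~\ref{lma:primes}, every prime divisor of $[d]_q+1$ divides $2q$. Since $[d]_q+1\equiv2\pmod q$, this number is a power of $2$, and it exceeds $2$. If $q$ is even, this forces $q=2$, which is the Hadamard case. If $q$ is odd, then $d$ is odd, so $d\geq3$ and Th.~\ref{thm:goor} applies.

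(ii) As $2p\mid v$, Th.~\ref{thm:class} applies. A net, or the dual of a net, would give $v=\Delta^2=4(k-\lambda)$. Types I--IV have $c\leq\Delta/p+1<\Delta/2$. So $D$ or its complement is the dual of a set of one of these types. By Prop.~\ref{prop:types} this requires $p^{d-1}+1\geq Tp^{d-1}/2$, that is, $T=2$. Hence the type is I or II, and $v=2^fp^d$ with $2^f-1=[d]_p$. Now Th.~\ref{thm:goor} bounds $v$.
\end{proof}

\end{document}
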